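# Optimal distributed estimation of smooth functionals in high-dimensional Gaussian models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a Hölder smooth functional of a $d$-dimensional Gaussian mean when the data are divided over machines that can each communicate $b$ bits. We prove minimax lower bounds and construct protocols that attain them up to constants. For one-round protocols we determine the rate for all sample sizes, dimensions, numbers of machines and budgets. For interactive protocols we determine it when the local sample size is at least $d$, and without this restriction when the smoothness is at most two. A second round can reduce the error by a factor of order $\sqrt d$.

## 1 Introduction

When a large data set is stored at several locations, communication is often the scarce resource. The quantity of interest is frequently a single number, even though the model has many parameters. It is natural to ask whether this number can be learned with much less communication than the whole parameter.

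The cost of learning the whole parameter is well understood. Rates under bit constraints are known for Gaussian means [3, 5, 7, 23] and for nonparametric models [21, 25]. Detection thresholds for Gaussian signals are known as well [1, 19, 20]. For scalar inference, the divide-and-conquer literature gives conditions on the number of machines under which particular procedures match the pooled sample [4, 11]. Such results leave open whether other procedures do better, a question raised in general terms in the survey [15].

Without communication constraints, the theory of general smooth functionals goes back to [10, 17]. Suppose that we observe $n$ independent draws from $N(\theta,I_d)$ with $|\theta|\le1$. Koltchinskii and Zhilova [13] showed that the worst-case minimax error for functionals of smoothness $s$ is of order
$$n^{-1/2}+\big(1\wedge\sqrt{d/n}\big)^s .$$
Root-$n$ estimation is therefore possible exactly when $d\lesssim n^{1-1/s}$. To our knowledge, the corresponding problem under communication constraints has been open.

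In this paper the $n$ draws are divided over $m$ machines, each of which may send $b$ bits. Put
$$\delta=1\wedge\sqrt{\frac{md}{n}},\qquad \varepsilon=\delta\wedge\frac{d}{\sqrt{n(b\wedge d)}}. \tag{1}$$
Here $\delta$ is the accuracy with which one machine can estimate $\theta$. The quantity $\varepsilon$ is the better of $\delta$ and the usual distributed rate for estimating $\theta$. For $s>1$ we prove that the minimax error is of order
$$n^{-1/2}+\varepsilon^s+\frac{\delta^{s-1}\varepsilon}{\sqrt d}\quad\text{in one round},\qquad\qquad n^{-1/2}+\varepsilon^s\quad\text{with interaction}.$$
Both lower bounds and the one-round upper bound hold for all $n,m,d,b$. The interactive upper bound holds if $s\le2$ or $n/m\ge d$. We do not determine the interactive rate when $s>2$ and $n/m<d$.

The term $\varepsilon^s$ shows that even a protocol tailored to the functional is limited by the accuracy with which the entire vector can be learned. The additional one-round term arises because a machine knows $\theta$ only to within $\delta$, so it cannot tell in which direction the functional is sensitive. A gain from interaction was found for the quadratic functional under local privacy in [6].

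Our hard functionals are sums of bumps on a separated set, as in [13, 17]. We bound the information in the messages using sub-Gaussianity, a technique used for estimation in [3] and for composite testing in [19]. Our information bound uses a Gaussian prior, whereas the bumps require a prior on separated points. The main new step is to construct separated sets that imitate the Gaussian prior for *all protocols simultaneously*. This uniform version of soft covering [22] is needed because the protocol is chosen after the functional.

The upper bounds combine the bias reduction methods of [10, 12, 13] with an exactly unbiased one-bit quantizer. The quantizer builds on the correlated sampling idea of [16]. See [7, 14] for related one-bit constructions.

Section 2 describes the setting, Section 3 presents the main results, and Section 4 draws consequences for the number of machines. The upper bounds are proved in Section 5. Sections 6–8 contain the proofs of the lemmas.

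## 2 Problem setting and notation

Let $n\ge m\ge1$ and $d,b\ge1$ be integers. Machine $j\in\{1,\dots,m\}$ observes
$$X_j=\theta+\sigma Z_j,\qquad \sigma=\sqrt{m/n},$$
where the $Z_j$ are independent $N(0,I_d)$ vectors and $|\theta|\le1$. As in [11], machine 1 also acts as the central machine. All machines have access to a public coin $U$, independent of the data. We regard any private randomness as part of $U$.

In a *one-round protocol*, machine $j\ge2$ sends a message $Q_j(X_j,U)\in\{0,1\}^b$.

In an *interactive protocol*, bits are written one at a time on a public blackboard. The current contents and $U$ determine whether the protocol stops and, if not, who writes next. Each bit is a measurable function of the writer's observation, the contents and $U$. No machine writes more than $b$ bits.

In both cases the estimator $T$ is a function of $X_1$, $U$ and the transcript $Y$ of all messages. A protocol that does not use $U$ is called *deterministic*.

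Fix $s=k+\alpha>1$, with $k\ge1$ an integer and $\alpha\in(0,1]$. Let $\mathcal F_s$ consist of the $k$ times differentiable $f:\mathbb R^d\to\mathbb R$ such that, for all $x,y$,
$$\max_{0\le i\le k}\|f^{(i)}(x)\|\le1,\qquad \|f^{(k)}(x)-f^{(k)}(y)\|\le|x-y|^\alpha .$$
Derivatives are measured in the operator norm for multilinear forms. We study
$$\mathcal R=\sup_{f\in\mathcal F_s}\ \inf_{\text{protocol},\,T}\ \sup_{|\theta|\le1}\big(E_\theta(T-f(\theta))^2\big)^{1/2},$$
and write $\mathcal R_{\rm one}$ and $\mathcal R_{\rm int}$ for the two classes of protocols. The protocol may depend on $f$. Clearly $\mathcal R_{\rm int}\le\mathcal R_{\rm one}$.

### 2.1 Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, $Z$ for a standard Gaussian vector and $\gamma_x$ for $N(x,I_d)$. The integral of $\psi$ against a measure $\mu$ is $\mu\psi$. Logarithms are natural. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $s$, unless stated otherwise.

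## 3 Main results

### 3.1 Lower bounds for the estimation error

**Theorem 1.** *For all $n,m,d,b$,*
$$\mathcal R_{\rm int}\gtrsim n^{-1/2}+\varepsilon^s,\qquad\qquad \mathcal R_{\rm one}\gtrsim n^{-1/2}+\varepsilon^s+\frac{\delta^{s-1}\varepsilon}{\sqrt d}.$$

We state three lemmas and then deduce the theorem. The lemmas concern the rescaled model in which machine $j$ observes $x+Z_j$. For $\rho>0$ put
$$\mu=N(0,\rho^2I_d),\qquad\Omega=\{x:|x|\le2\rho\sqrt d\}.$$
For a deterministic protocol, $p_x$ denotes the law of the transcript. Its averages over $\mu$ and over a finite set $\mathcal C$ are $p_\mu$ and $p_{\mathcal C}$. Below, $\rho_0\le1/2$ and $d_0$ are absolute constants.

The first lemma combines the Fisher information bound of [3] with the logarithmic Sobolev argument of [2].

**Lemma 1.** *For every deterministic interactive protocol and every $x$, we have $E_x|\nabla_x\log p_x(Y)|^2\le2mb$. If the parameter $\xi$ is drawn from $\mu$, then $I(\xi;Y)\le\rho^2mb$.*

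The second lemma gives two separated sets that no protocol can distinguish well.

**Lemma 2.** *Suppose that $d\ge d_0$, $\rho\le\rho_0$, $m\le e^{d/200}$, $b\le d+1$ and $\rho^2mb\le10^{-5}d$. There are disjoint finite sets $\mathcal C_0,\mathcal C_1\subset\Omega$, with all points of their union at mutual distance at least $\rho\sqrt d$, such that*
$$\mathrm{TV}(p_{\mathcal C_0},p_{\mathcal C_1})\le1/2$$
*for every deterministic interactive protocol.*

The third lemma hides a direction from a single machine. For measurable $Q:\mathbb R^d\to\{0,1\}^b$, let $J_i^Q(x)$ be the Fisher information about $x_i$ in $Q(x+Z)$.

**Lemma 3.** *Suppose that $d\ge d_0$, $\rho\le\rho_0$ and $b\le d/200$. There are disjoint finite sets $\mathcal C_1,\dots,\mathcal C_d\subset\Omega$, with all points of their union at mutual distance at least $\rho\sqrt d$, such that for every $Q$,*
$$\frac1d\sum_{i=1}^d\frac1{|\mathcal C_i|}\sum_{x\in\mathcal C_i}J_i^Q(x)\le\frac{3b}d .$$

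To build functionals, fix a smooth $\chi:\mathbb R\to[0,1]$ that equals 1 on $(-\infty,1/16]$ and 0 on $[1/5,\infty)$. Put
$$\varphi_0(y)=\chi(|y|^2),\qquad \varphi_i(y)=y_i\chi(|y|^2)\quad(1\le i\le d).$$
Their derivatives up to order $k+1$ have operator norms bounded independently of $d$. Let $r\le1$, and let finitely many points $a_l$ have mutual distance at least $r$. For a small constant $c_s>0$ and any indices $i_l$,
$$f(\theta)=c_sr^s\sum_l\varphi_{i_l}\Big(\frac{\theta-a_l}r\Big)\quad\text{belongs to }\mathcal F_s. \tag{2}$$
Indeed, the supports are disjoint, so $\|f^{(i)}\|\lesssim c_sr^{s-i}$ for $i\le k+1$. The Hölder condition follows from $\min(2r^\alpha,r^{\alpha-1}u)\le2u^\alpha$.

*Proof of Theorem 1.* Let $c=\rho_0\wedge10^{-3}$, and let $K$ be a sufficiently large constant depending on $s$.

*The term $n^{-1/2}$.* Take $f(\theta)=\frac12\sin\theta_1$ and compare $\theta=0$ with $\theta=(n^{-1/2},0,\dots,0)$. The laws of the full data have Kullback–Leibler divergence $1/2$. The two-point bound gives $\mathcal R_{\rm int}\gtrsim n^{-1/2}$.

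*The term $\varepsilon^s$.* We may assume that $\varepsilon^s\ge Kn^{-1/2}$. Since $\varepsilon^2\le d^2/n$, this gives $d^s\ge Kn^{(s-1)/2}$. Hence $d\ge d_0$ and $m\le n\le d^{2s/(s-1)}\le e^{d/200}$.

First let $b\le d$. Put $r=c\varepsilon$ and $\rho=r/(\sigma\sqrt d)$. By (1), $\rho\le c$ and
$$\rho^2m(b+1)\le2c^2\varepsilon^2nb/d\le10^{-5}d .$$
Apply Lemma 2 with budget $b+1$. Define $f$ by (2), with a bump $\varphi_0$ at each point of $\sigma\mathcal C_1$. Then $f=c_sr^s$ on $\sigma\mathcal C_1$ and $f=0$ on $\sigma\mathcal C_0$. Both sets lie in the unit ball.

Given a protocol and an estimator $T$, let machine 1 append the bit $1\{T>c_sr^s/2\}$ to the transcript. For each value of $U$, Lemma 2 shows that this test between the two mixtures has average error probability at least $1/4$. Averaging over $U$ gives $\mathcal R_{\rm int}\ge c_sr^s/4$.

If $b>d$, then $\varepsilon=1\wedge\sqrt{d/n}$. A single machine holding the sufficient statistic $m^{-1}\sum_jX_j$ can simulate the network and write only the test bit. The same argument applies with one machine, one bit and noise level $n^{-1/2}$.

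*The one-round term.* We may assume that $\delta^{s-1}\varepsilon/\sqrt d\ge K(n^{-1/2}+\varepsilon^s)$. Then $\varepsilon<\delta$, so $\varepsilon=d/\sqrt{n(b\wedge d)}$ and $d/(b\wedge d)\ge K^2$. In particular $d\ge d_0$, $b\le d/200$ and $mb>d$.

Put $r=c\delta$, $\rho=r/(\sigma\sqrt d)\le c$ and $t=c\varepsilon/(4\sqrt d)$. Take the sets of Lemma 3. Define $f$ by (2), with a bump $\varphi_i$ at each point of $\sigma\mathcal C_i$.

Draw $i$ uniformly from $\{1,\dots,d\}$ and $x$ uniformly from $\mathcal C_i$. Independently, draw $w\in[-1,1]^d$ with independent coordinates of density $\cos^2(\pi u/2)$. Set $\theta=\sigma x+tw$. Since $|tw|\le r/4$, we have $|\theta|\le1$ and
$$f(\theta)=c_sr^{s-1}t\,w_i .$$

Reveal $i$, $x$, $U$ and all coordinates of $w$ except $w_i$. The Fisher information about $w_i$ in $X_1$ and the messages is
$$J=\frac{t^2}{\sigma^2}\Big(1+\sum_{j=2}^mJ_i^{Q_j}(x+tw/\sigma)\Big),$$
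where $Q_j$ is now viewed as a function of $X_j/\sigma$. For fixed $w$ and $U$, apply Lemma 3 to the shifted maps $z\mapsto Q_j(z+tw/\sigma)$. This yields
$$EJ\le\frac{c^2d}{16mb}\Big(1+\frac{3mb}d\Big)\le1 .$$
The prior of $w_i$ has Fisher information $\pi^2$. The van Trees inequality [8], applied conditionally, and Jensen's inequality give $E(\hat w_i-w_i)^2\ge1/(\pi^2+EJ)$ for every estimator $\hat w_i$. Therefore
$$\mathcal R_{\rm one}\gtrsim r^{s-1}t\asymp\delta^{s-1}\varepsilon/\sqrt d.\qquad∎$$

### 3.2 Optimal protocols attaining the lower bounds

**Theorem 2.** *For all $n,m,d,b$,*
$$\mathcal R_{\rm one}\lesssim n^{-1/2}+\varepsilon^s+\frac{\delta^{s-1}\varepsilon}{\sqrt d}.$$
*If $s\le2$ or $md\le n$, then also*
$$\mathcal R_{\rm int}\lesssim n^{-1/2}+\varepsilon^s .$$
*The second bound is attained in two rounds, with each machine speaking at most once.*

We describe the protocols here and analyze them in Section 5. Let $Sf(\theta)=Ef(\theta+\sigma Z)$. Following [13], put
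$$g=\sum_{i=0}^k(I-S)^if,\qquad h=(I-S)^{k+1}f .$$
Then
$$f(\theta)=E_\theta\, g(X_j)+h(\theta). \tag{3}$$

The first term in (3) can be estimated by averaging one bit from each of many machines. When $\varepsilon\asymp\delta$, this is already optimal.

Otherwise, some machines send bits about the coordinates of their observations, and the central machine uses them to estimate $h(\theta)$. These bits estimate each coordinate with error of order $\varepsilon/\sqrt d$. They contribute little to the final error because the gradient of $h$ is only of size $\delta^{s-1}$.

With two rounds, the first round supplies pilot estimates of $\theta$. Each second-round machine then sends one bit about an unbiased estimate of the Taylor polynomial of $f$ at its pilot.

## 4 Consequences for the number of machines

Put $\kappa=1\vee(d/b)$. Theorems 1 and 2 give the following conditions for the parametric rate.

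**Corollary.** *Let $n\to\infty$, with $m,d,b$ depending on $n$.*

1. *If $s\le2$ or $md\le n$, then $\mathcal R_{\rm int}=O(n^{-1/2})$ if and only if $d(m\wedge\kappa)=O(n^{1-1/s})$.*
2. *We have $\mathcal R_{\rm one}=O(n^{-1/2})$ if and only if*
$$\min\Big\{\frac{md}{n^{1-1/s}},\ \frac{\kappa d}{n^{1-1/s}}+\kappa\,\delta^{2(s-1)}\Big\}=O(1).$$

Both statements follow by considering the two cases $\varepsilon=\delta$ and $\varepsilon=\sqrt{\kappa d/n}$.

As an illustration, take $s=2$, $b=1$, $d=n^{1/4}$ and $m=n^u$. The table compares the minimax errors with the bound $n^{-1/2}+\delta^2$ obtained by averaging the local estimators of [13].

| Range of $u$ | Local averaging | $\mathcal R_{\rm one}$ | $\mathcal R_{\rm int}$ |
|---|---|---|---|
| $[0,1/4]$ | $n^{-1/2}$ | $n^{-1/2}$ | $n^{-1/2}$ |
| $[1/4,1/2]$ | $n^{u-3/4}$ | $n^{-1/2}$ | $n^{-1/2}$ |
| $[1/2,3/4]$ | $n^{u-3/4}$ | $n^{u/2-3/4}$ | $n^{-1/2}$ |
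| $[3/4,1]$ | $1$ | $n^{-3/8}$ | $n^{-1/2}$ |

In the last row, the second round gains a factor $\sqrt d$. These are worst-case statements over $\mathcal F_s$, and particular functionals can be easier.

## 5 Proof of Theorem 2

We use Lemmas 4–6 from Section 6 and two standard facts. The first is the Gaussian inequality of [18]: for $q\ge2$ and $F$ Lipschitz or polynomial,
$$\|F(Z)-EF(Z)\|_q\le C_q\,\big\|\,|\nabla F(Z)|\,\big\|_q. \tag{4}$$

The second is Gaussian splitting. Let $X\sim N(\theta,\sigma^2I_d)$, and let $N_1,\dots,N_L$ be independent standard Gaussian vectors, independent of $X$, with average $\bar N$. The vectors $X+\sqrt L\sigma(N_l-\bar N)$ are independent with law $N(\theta,L\sigma^2I_d)$, as one checks by computing covariances.

Put $m'=\lfloor(m-1)/(k+2)\rfloor$. Choose disjoint groups $G_*,G_0,\dots,G_k\subset\{2,\dots,m\}$ of size $m'$. If $m'\ge1$, then $m'\asymp m$.

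### 5.1 Case 1: $m'=0$, or $m'(b\wedge d)<d$, or $\varepsilon=\delta$

In each of these situations (1) gives $\delta\asymp\varepsilon$. By Lemma 6 and (4), $\|g(X_j)-Eg(X_j)\|_4\lesssim\sigma$.

If $m'=0$, put $\hat g=g(X_1)$ and note that $\sigma\lesssim n^{-1/2}$. Otherwise apply Lemma 4 with scale $\tau=\sigma$ to the numbers $g(X_j)$, $j\in G_*$, using $g(X_1)$ as side information. Call the result $\hat g$. In both cases (3) gives
$$\|\hat g-f(\theta)+h(\theta)\|_2\lesssim n^{-1/2}. \tag{5}$$
Since $|h(\theta)|\lesssim\delta^s\asymp\varepsilon^s$, the estimator $T=\hat g$ satisfies both bounds of the theorem.

### 5.2 Case 2: the remaining parameters, one round

Now $\varepsilon=d/\sqrt{n(b\wedge d)}<\delta$ and $m'(b\wedge d)\ge d$. Construct $\hat g$ as above, so that (5) holds.

Split $X_1$ into $k+1$ independent vectors. Use the $l$-th of them to decode the messages of $G_l$ by Lemma 5. This gives independent unbiased estimators $\hat\theta_0,\dots,\hat\theta_k$. Their errors $e_l=\hat\theta_l-\theta$ satisfy
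$$\mathrm{Cov}(e_l)\preceq C\frac{\varepsilon^2}dI_d,\qquad\big\|\,|e_l|\,\big\|_q\lesssim\varepsilon\quad(2\le q\le4s). \tag{6}$$
Define the Taylor estimator of [12],
$$\hat h=\sum_{i=0}^k\frac1{i!}\,h^{(i)}(\hat\theta_0)[\hat\theta_1-\hat\theta_0,\dots,\hat\theta_i-\hat\theta_0].$$

Write $\Delta=\theta-\hat\theta_0$. Replacing every argument $\Delta+e_l$ by $\Delta$ turns $\hat h$ into the Taylor polynomial of $h$ at $\hat\theta_0$, evaluated at $\theta$. By Lemma 6, this polynomial differs from $h(\theta)$ by at most $C|\Delta|^s$, whose $L^2$ norm is $O(\varepsilon^s)$.

By telescoping, the replacement changes the $i$-th multilinear form by
$$\sum_{l=1}^ih^{(i)}(\hat\theta_0)[\Delta,\dots,\Delta,e_l,\Delta+e_{l+1},\dots,\Delta+e_i].$$
Each summand equals $\langle e_l,v\rangle$ for a vector $v$ independent of $e_l$. Lemma 6, (6) and Hölder's inequality give
$$\big\|\,|v|\,\big\|_2\lesssim\delta^{s-i}\varepsilon^{i-1}\le\delta^{s-1}.$$
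The covariance bound in (6) therefore shows that each summand has $L^2$ norm $O(\delta^{s-1}\varepsilon/\sqrt d)$. Together with (5), this proves the one-round bound for $T=\hat g+\hat h$.

### 5.3 Case 3: the remaining parameters, two rounds

Assume in addition that $k=1$ or $\sigma\sqrt d\le1$. In the first round, $G_0$ sends the messages of Lemma 5.

Each machine $j\in G_*\cup\{1\}$ splits its observation into independent $X_j',X_j''\sim N(\theta,2\sigma^2I_d)$. It decodes the messages using $X_j'$ and projects the result onto the unit ball, obtaining $a_j$. Projection does not increase the distance to $\theta$, so $\|\,|a_j-\theta|\,\|_{4s}\lesssim\varepsilon$.

Let $f_a$ be the degree-$k$ Taylor polynomial of $f$ at $a$, and put
$$\Phi_a=\sum_{i=0}^k(I-S^2)^if_a .$$
The operator $S^2$ is Gaussian smoothing with variance $2\sigma^2$, and $I-S^2$ lowers the degree of a polynomial. Hence $S^2\Phi_a=f_a$, that is, $E\Phi_a(X_j'')=f_a(\theta)$.

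We have $|\nabla f_a(y)|\lesssim(1+|y-a|)^{k-1}$, and $\nabla\Phi_a$ is a fixed linear combination of Gaussian averages of $\nabla f_a$. For $|a|\le1$, inequality (4) thus gives
$$\|\Phi_a(X_j'')-f_a(\theta)\|_4\lesssim\sigma(1+\sigma\sqrt d)^{k-1}\lesssim\sigma .$$
Also $|f_a(\theta)-f(\theta)|\le|a-\theta|^s$. Since $a_j$ and $X_j''$ are independent, $W_j=\Phi_{a_j}(X_j'')$ satisfies
$$\|W_j-f(\theta)\|_4\lesssim\tau:=\sigma+\varepsilon^s .$$

In the second round, apply Lemma 4 with this $\tau$ to the $W_j$, $j\in G_*$, using the central machine's value as side information. Let $T$ be the result. Let $\mathcal G$ be generated by the first-round data and quantizer coins, all the $X_j'$, and $X_1''$. Given $\mathcal G$, the $W_j$ with $j\in G_*$ are independent with means $f_{a_j}(\theta)$. Consequently
$$\|T-f(\theta)\|_2\lesssim\frac\tau{\sqrt{m'}}+\max_j\|f_{a_j}(\theta)-f(\theta)\|_2\lesssim n^{-1/2}+\varepsilon^s.\qquad∎$$

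## 6 Lemmas for Theorem 2

**Lemma 4 (one-bit averaging).** *Let $\tau>0$ and $q\ge2$. Let $W_0$ be measurable with respect to a $\sigma$-field $\mathcal G$, and let $W_1,\dots,W_N$ be conditionally independent given $\mathcal G$. Suppose that $\|W_j-\nu\|_{2q}\le K\tau$ for all $j\ge0$ and some constant $\nu$.*

*Each $W_j$, $j\ge1$, can be encoded in one bit, using only $\tau$ and fresh public randomness, so that a decoder holding $W_0$ can compute $\hat W$ with*
$$E(\hat W\mid\mathcal G)=\frac1N\sum_{j=1}^NE(W_j\mid\mathcal G),\qquad\|\hat W-E(\hat W\mid\mathcal G)\|_q\le C_{q,K}\frac\tau{\sqrt N}.$$

*Proof.* We first treat fixed real numbers $w$ and $w_0$. Draw $L>0$ with density $\lambda(L)=\tau/(\tau+L)^2$, and independently draw $V$ uniformly from $[0,1)$. The encoder sends
$$B(w)=\lfloor w/L+V\rfloor\bmod2 .$$
Let $z$ be the fractional part of $w_0/L+V$, and let $\zeta=1_{[1/2,3/4)}-1_{[1/4,1/2)}$. The decoder outputs
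$$D=w_0+\frac{\zeta(z)\,1\{B(w)\ne B(w_0)\}}{c_0\lambda(L)},$$
where $c_0>0$ is specified below.

Put $t=w-w_0$. The numerator vanishes unless $L\le4|t|$, so
$$|D-w_0|\le\frac{(\tau+4|t|)^2}{c_0\tau}. \tag{7}$$
Given $L$, the numerator has mean $F(t/L)$, where
$$F(u)=\int_0^1\zeta(z)\,1\{\lfloor z+u\rfloor\text{ is odd}\}\,dz .$$
We have $F(u)=(\frac14-|u-\frac12|)_+$ on $[0,1]$ and $F(u+1)=-F(u)$ everywhere. Thus $F$ is odd, and
$$c_0:=\int_0^\infty\frac{F(u)}{u^2}\,du=\int_0^1F(u)\sum_{l\ge0}\frac{(-1)^l}{(u+l)^2}\,du>0 .$$
A change of variables gives $\int_0^\infty F(t/L)\,dL=c_0t$. Hence $ED=w$.

Apply this construction independently to each pair $(W_j,W_0)$, and let $\hat W$ be the average of the outputs $D_j$. By (7), $\|D_j-\nu\|_q\le C_K\tau$. The variables $D_j-E(D_j\mid\mathcal G)$ are martingale differences. For such variables $\xi_j$, Burkholder's inequality gives $\|\sum_j\xi_j\|_q^2\le C_q\sum_j\|\xi_j\|_q^2$, which completes the proof. ∎

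**Lemma 5.** *Suppose that a group of $m'$ machines satisfies $m'(b\wedge d)\ge d$. Its members can send at most $b$ bits each, in one round, with the following property. Anyone holding $X'\sim N(\theta,L\sigma^2I_d)$, independent of the group's data and coins, can compute an unbiased estimator $\hat\theta$ with independent coordinates such that, for $q\ge2$,*
$$\|\hat\theta_i-\theta_i\|_q\le C_{q,L}\,\sigma\sqrt{\frac d{m'(b\wedge d)}} .$$

*Proof.* Assign $b\wedge d$ distinct coordinates to each machine, in cyclic order. Every coordinate is assigned to at least $m'(b\wedge d)/(2d)$ machines. Apply Lemma 4 to each coordinate with independent coins, taking $\tau=\sigma$, $W_0=X_i'$ and $\mathcal G$ generated by $X_i'$. Different coordinates use independent random variables. ∎

When $m'\asymp m$ and $\varepsilon<\delta$, the bound in Lemma 5 is of order $\varepsilon/\sqrt d$. Minkowski's inequality then gives (6).

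**Lemma 6.** *For $f\in\mathcal F_s$, the function $g$ is $2^{k+1}$-Lipschitz and $h\in2^{k+1}\mathcal F_s$. Moreover, $\sup_x\|h^{(i)}(x)\|\lesssim\delta^{s-i}$ for $0\le i\le k$.*

*Proof.* The operator $I-S$ commutes with differentiation and at most doubles supremum and Hölder norms. This proves the first two claims, and the last one when $\delta=1$.

Write $\Delta_zf(x)=f(x+z)-f(x)$. With independent standard Gaussian vectors $N_l$,
$$h^{(i)}=(-1)^{k+1}E\,\Delta_{\sigma N_1}\cdots\Delta_{\sigma N_{k+1}}f^{(i)}.$$
Express $k-i$ of the differences as integrals of derivatives, use the Hölder condition for one more, and bound each remaining difference by a factor 2. This gives $\|h^{(i)}\|\le2^i(\sigma\sqrt d)^{s-i}$. ∎

## 7 Lemmas for Theorem 1

For a deterministic protocol, the inputs that produce a given attainable transcript $y$ form a product set $A_{1,y}\times\dots\times A_{m,y}$. Hence
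$$p_x(y)=\prod_{j=1}^m\gamma_x(A_{j,y}). \tag{8}$$
There are at most $2^{mb}$ transcripts. Once the inputs of all machines but $j$ are fixed, the transcript is determined by the bits of machine $j$, which leaves at most $2^b$ possibilities. Averaging over those inputs gives
$$\sum_y\prod_{l\ne j}\gamma_x(A_{l,y})\le2^b. \tag{9}$$

In Sections 7.2 and 7.3, $M=\lceil e^{d/30}\rceil$ and $\mathcal N$ is the net of Lemma 7. All limits refer to $d\to\infty$ and are uniform in the other parameters. We take $d_0$ sufficiently large.

### 7.1 Proof of Lemma 1

Fix $x$ and put $v_j=E(Z_j\mid Y)$. By (8), $\nabla_x\log p_x(Y)=\sum_jv_j$, and the $Z_j$ are conditionally independent given $Y$. For $j\ne l$ we therefore have
$$E\langle v_j,v_l\rangle=E\langle Z_j,Z_l\rangle=0 .$$
Jensen's inequality gives, for every vector $u$,
$$e^{\langle u,v_j\rangle}\le E(e^{\langle u,Z_j\rangle}\mid Y)\le\frac{e^{|u|^2/2}}{\gamma_x(A_{j,Y})}.$$
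Optimizing over $u$ yields $|v_j|^2\le-2\log\gamma_x(A_{j,Y})$. Summing and using (8),
$$E_x|\nabla_x\log p_x(Y)|^2\le-2E_x\log p_x(Y)\le2mb .$$

The Gaussian logarithmic Sobolev inequality [9] states that
$$D_{KL}(\nu\|\mu)\le\frac{\rho^2}2\int\Big|\nabla\log\frac{d\nu}{d\mu}\Big|^2d\nu .$$
Apply it to the posterior of $\xi$ given $Y=y$, which has density $p_x(y)/p_\mu(y)$ with respect to $\mu$. Averaging over $y$ proves the second claim. ∎

### 7.2 Proof of Lemma 2

*Choice of the sets.* Put $\eta=e^{-d}$ and $\Lambda=e^{d/200}$. For $u\in\mathcal N$, let $u^-=(u-\eta)_+$ on $\Omega$ and $u^-=0$ elsewhere. By Lemma 7, for each Borel set $A$ there is a $u\in\mathcal N$ with
$$0\le u^-(x)\le\gamma_x(A)\ \text{ everywhere},\qquad\gamma_x(A)-u^-(x)\le2\eta\ \text{ on }\Omega. \tag{10}$$
Let $\Psi$ be the family of all products $\psi=u_1^-\cdots u_m^-$. Then $\log|\Psi|\le e^{d/100}$. Define $\psi^*=\psi\wedge(\Lambda\,\mu\psi)$.

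Draw a set $\mathcal C$ of $M$ independent points from $\mu$, with empirical measure $\hat\mu$. By Hoeffding's inequality and a union bound,
$$\hat\mu\psi^*\ge\mu\psi^*-\frac{\mu\psi}{100}\qquad\text{for all }\psi\in\Psi, \tag{11}$$
except with probability at most $\exp(e^{d/100}-2\cdot10^{-4}M/\Lambda^2)=o(1)$.

By Lemma 8, we can fix two such samples $\mathcal C_0,\mathcal C_1$ that satisfy (11) and have the required location and separation. This choice does not involve any protocol. It remains to show that (11) implies $\mathrm{TV}(p_{\mathcal C},p_\mu)\le1/4$ for every deterministic protocol.

*Approximation.* Apply (10) to each factor in (8), obtaining $\psi_y\in\Psi$ with $\psi_y(x)\le p_x(y)$. Telescoping the product and using (9) gives
$$\beta:=\sum_y\big(p_\mu(y)-\mu\psi_y\big)\le2\eta\,m2^b+\mu(\Omega^c)=o(1).$$

*Truncation.* The transcripts with $\mu\psi_y<p_\mu(y)/2$ have total $p_\mu$-probability at most $2\beta$. For every other transcript,
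$$\psi_y(x)-\psi_y^*(x)\le p_x(y)\,1\{p_x(y)>\Lambda p_\mu(y)/2\}.$$
Let $\iota=\log(p_\xi(Y)/p_\mu(Y))$, where $\xi\sim\mu$. Since $u\log(1/u)\le1/e$, the negative part of $\iota$ has mean at most $1/e$. Lemma 1 thus gives $E\iota_+\le10^{-5}d+1$. By Markov's inequality,
$$\sum_y\mu(\psi_y-\psi_y^*)\le2\beta+\frac{10^{-5}d+1}{\log(\Lambda/2)}\le2\beta+\frac1{100}.$$

*Conclusion.* By (11), $p_{\mathcal C}(y)\ge\hat\mu\psi_y^*\ge\mu\psi_y^*-p_\mu(y)/100$. Since also $\mu\psi_y^*\le p_\mu(y)$,
$$\mathrm{TV}(p_{\mathcal C},p_\mu)=\sum_y\big(p_\mu(y)-p_{\mathcal C}(y)\big)_+\le3\beta+\frac2{100}\le\frac14.\qquad∎$$

### 7.3 Proof of Lemma 3

Fix $i$. For a Borel set $A$, put
$$P_A(x)=\gamma_x(A),\qquad G_A(x)=\partial_iP_A(x)=E[Z_i1_A(x+Z)],\qquad\omega_A=G_A^2/P_A,$$
with $\omega_A=0$ for null sets. Then $J_i^Q=\sum_y\omega_{Q^{-1}(y)}$. Two applications of the Cauchy–Schwarz inequality give
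$$\omega_A(x)\le E[Z_i^21_A(x+Z)]\le1\wedge\sqrt{3P_A(x)}. \tag{12}$$

*Reduction to a finite family.* We can write $G_A(x)=Ev(x+Z)-x_iP_A(x)$, where $v(z)=z_i1_A(z)$. Lemma 7 applies to both $1_A$ and $v$. Hence the Borel sets fall into at most $|\mathcal N|^2$ classes such that, for $A,A'$ in the same class,
$$|P_A-P_{A'}|\vee|G_A-G_{A'}|\le\eta':=2(1+\sqrt d)e^{-d}\quad\text{on }\Omega .$$

It follows that $|\omega_A-\omega_{A'}|\le3(\eta')^{1/4}$ on $\Omega$. At points where $P_A\wedge P_{A'}\le\sqrt{\eta'}$, this is a consequence of (12). At all other points, using $|G_A|,|G_{A'}|\le1$,
$$|\omega_A-\omega_{A'}|\le\frac{|G_A^2-G_{A'}^2|+\omega_{A'}|P_A-P_{A'}|}{P_A}\le3\sqrt{\eta'} .$$

*Choice of the sets.* Let each $\mathcal C_i$ consist of $M$ independent draws from $\mu$. Apply Hoeffding's inequality with deviation $e^{-d/100}$ to $1_\Omega\omega_A$, for one representative $A$ of each class and for each $i$. The total failure probability is at most
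$$d\exp\big(2e^{d/200}-2Me^{-d/50}\big)=o(1).$$
Together with Lemma 8, this gives separated sets in $\Omega$ such that, for every $i$ and every Borel set $A$,
$$\frac1M\sum_{x\in\mathcal C_i}\omega_A(x)\le\mu\omega_A+e^{-d/100}+6(\eta')^{1/4}\le\mu\omega_A+e^{-d/200}.$$

Sum over the at most $2^b$ cells of $Q$ and average over $i$. Lemma 1 with $m=1$ gives $\sum_iJ_i^Q(x)\le2b$ for all $x$. The quantity to be bounded is therefore at most $2b/d+2^be^{-d/200}$. Since $b\le d/200$, this is at most $3b/d$ for $d\ge d_0$. ∎

## 8 Additional technical lemmas

The next lemma is a covering number bound for Gaussian smoothing, in the spirit of [24]. We prove it in the high-dimensional form that we need.

**Lemma 7.** *There are absolute constants $\rho_0\le1/2$ and $d_0$ with the following property. If $\rho\le\rho_0$ and $d\ge d_0$, there is a finite set $\mathcal N$ of polynomials with $\log|\mathcal N|\le e^{d/200}$ such that, whenever $Ev(Z)^2\le1$,*
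$$\min_{u\in\mathcal N}\ \sup_{x\in\Omega}|Ev(x+Z)-u(x)|\le e^{-d}.$$

*Proof.* Expand $e^{\langle x,Z\rangle-|x|^2/2}$ in orthonormal Hermite polynomials, indexed by multi-indices $a$. This gives
$$Ev(x+Z)=\sum_a\hat v_a\frac{x^a}{\sqrt{a!}},\qquad\sum_a\hat v_a^2\le1 .$$
Moreover, the sum of $x^{2a}/a!$ over the multi-indices of total degree $l$ equals $|x|^{2l}/l!$.

Choose an absolute constant $\beta>0$ so small that $(e(1+1/\beta))^\beta\le e^{1/400}$, and put $D=\lfloor\beta d\rfloor$. The number of multi-indices of degree at most $D$ is $N=\binom{d+D}D\le e^{d/400}$.

Next choose $\rho_0\le1/2$ with $4e\rho_0^2/\beta\le e^{-3/\beta}$. For $x\in\Omega$,
$$\sum_{l>D}\frac{|x|^{2l}}{l!}\le\sum_{l>D}\Big(\frac{4e\rho^2}\beta\Big)^l\le2e^{-3d}.$$
By the Cauchy–Schwarz inequality, truncation at degree $D$ costs at most $\sqrt2e^{-3d/2}$.

The retained coefficients lie in the unit ball of $\mathbb R^N$, which has an $e^{-2d}$-net with at most $(3e^{2d})^N$ points. Rounding to this net costs at most $e^{-2d}e^{|x|^2/2}\le e^{-3d/2}$. For large $d$, the total error is at most $e^{-d}$ and $N(2d+\log3)\le e^{d/200}$. ∎

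**Lemma 8.** *Draw at most $d\lceil e^{d/30}\rceil$ independent points from $\mu$. With probability tending to one as $d\to\infty$, uniformly in $\rho$, they all lie in $\Omega$ and have mutual distance at least $\rho\sqrt d$.*

*Proof.* The Chernoff bounds for the chi-square distribution give
$$\mu(\Omega^c)=P(\chi_d^2>4d)\le e^{-d/2},\qquad P(\chi_d^2<d/2)\le(\sqrt e/2)^{d/2}\le e^{-d/11}.$$
The second probability is the chance that a given pair is too close. Since $2/30<1/11$, a union bound finishes the proof. ∎
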